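# Proof of purely quadrupolar order in a one-dimensional cubic ferromagnet with finite-range exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the $S=2$ Heisenberg ferromagnetic chain with single-ion cubic anisotropy $D$ is studied when each spin is coupled to its $z=2R$ closest sites. For every $D/z>4/3$, the whole region in which mean-field theory finds no order, the chain is proved to have quadrupolar long-range order, no magnetic order, and a gap to magnetic excitations, provided that the finite range $R$ is large enough. For $0<D/z<4/3$ it is proved to be magnetically ordered. The theorem does not cover $R=1$. For that case a nonrigorous bosonization argument indicates that the quadrupolar phase ends at a finite $D$.

## I. Introduction

A cubic crystal field can deprive an ion of its magnetic moment and still leave its lowest level degenerate. If only the magnetic moments are coupled, any order among such ions must come from quantum fluctuations. We examine this possibility for the $S=2$ chain

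$$
\mathcal H=-\sum_{0<j-i\le R}\mathbf S_i\cdot\mathbf S_j-D\sum_i\left[(S_i^x)^4+(S_i^y)^4+(S_i^z)^4\right]. \tag{1}
$$

The chain is open and has $L$ sites, with $L$ a multiple of $R$. A spin in the bulk has $z=2R$ neighbors.

The mean-field approximation (MFA) gives a magnetization along a cube edge for $0<D<4z/3$ and no order for larger $D$ (see Ref. [1]). Dudziński and Sznajd [2,3] found in perturbation theory that virtual excitations generate a quadrupolar interaction, and predicted a purely quadrupolar phase. For $R=1$, Dudziński, Fáth, and Sznajd [1] supported this by density-matrix renormalization group calculations. They saw the magnetization vanish at $D\approx1.237$ and quadrupolar order persist up to $D\approx1.4$. They left open what happens at larger $D$. To our knowledge, the phase has not been proved to exist for any range or in any dimension.

We prove that it exists in the chain for large finite $R$, and we locate its boundary. Put $Q_i^\alpha=(S_i^\alpha)^2-2$, and let a bar with subscript $I$ denote the average over an interval $I$ of sites.

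**Theorem.** *Let $\varepsilon>0$.*

*(a) Let $D/z$ range over a compact subset of $(4/3,\infty)$. There are constants $R_0$, $g>0$, and $C$ such that the following holds for all $R\ge R_0$ and all $L$. In every ground state, for every interval with $|I|\ge R$ and every $\alpha$,*

$$
\left\langle(\bar Q_I^\alpha-2)^2(\bar Q_I^\alpha+1)^2\right\rangle\le\varepsilon,\qquad \left\langle(\bar S_I^\alpha)^2\right\rangle\le \frac{C}{|I|}. \tag{2}
$$

*Every state that is odd under a rotation by $\pi$ about a cube edge has energy at least $gz$ above the ground state.*

*(b) Let $D/z$ range over a compact subset of $(0,4/3)$, and put $m_0^2=4-(3D/2z)^2$. There is an $R_0$ such that, for $R\ge R_0$, every ground state satisfies*

$$
\left\langle\left[(\bar S_I^x+\bar S_I^y+\bar S_I^z)^2-m_0^2\right]^2\right\rangle\le\varepsilon
$$

*whenever $|I|\ge R$ and $I$ is at least $R_0R$ sites from the ends.*

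Since $\sum_\alpha Q_i^\alpha=0$, Eq. (2) gives $\sum_\alpha\langle(\bar Q_I^\alpha)^2\rangle\ge6-3\sqrt\varepsilon$. The length $|I|$ can be sent to infinity at fixed $R$, so this is true long-range order.

The mechanism is order by disorder [4]. Earlier rigorous treatments of it use reflection positivity [5], which is not available for Eq. (1). Order at large finite range has been proved for classical spins in two or more dimensions by contour methods [6], and energy barriers underlie a recent quantum Peierls argument [7]. We borrow the bosonic description of fluctuations [8] and the IMS localization formula [9]. To these we add two steps: a local energy inequality, obtained by exchanging part of the chain with an auxiliary chain, and a lemma that carries such an inequality to all length scales.

Section II describes the single-ion states and the MFA. Section III develops the method. Section IV proves the theorem and then discusses $R=1$, and Sec. V contains the conclusions. One energy estimate is deferred to the Appendix.

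## II. Single-ion states and the MFA

We number the axes $\alpha=1,2,3$. The crystal field splits the five states into a doublet and a triplet lying $6D$ higher. Let $n$ project on the triplet. Dividing Eq. (1) by $z$ and dropping a constant gives

$$
H=\Delta\sum_i n_i-\frac12\sum_{i,j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j,\qquad \Delta=\frac{6D}{z}, \tag{3}
$$

where $J_{ij}=1/z$ for $0<|i-j|\le R$ and $J_{ij}=0$ otherwise. The value $D/z=4/3$ corresponds to $\Delta=8$.

Let $u_3=(|2\rangle+|{-2}\rangle)/\sqrt2$ and $t_3=(|2\rangle-|{-2}\rangle)/\sqrt2$. Define $u_1,u_2,t_1,t_2$ by the rotation that permutes the axes cyclically. The $u_\alpha$ lie in the doublet, and the $t_\alpha$ form an orthonormal basis of the triplet. Then

$$
S^\alpha=2(c^\alpha+c^{\alpha\dagger})+T^\alpha,\qquad c^\alpha=|u_\alpha\rangle\langle t_\alpha|,\qquad T^\alpha=nS^\alpha n. \tag{4}
$$

Put $p^\alpha=|u_\alpha\rangle\langle u_\alpha|$ and $n^\alpha=|t_\alpha\rangle\langle t_\alpha|$. The operator $Q^\alpha$ commutes with $n$ and equals $4p^\alpha-2$ on the doublet. The rotation by $\pi$ about axis 3 is $\rho=(-1)^{n^1+n^2}$.

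In any doublet state,

$$
\langle p^\alpha\rangle=\tfrac12(1+e_\alpha\cdot s),\qquad |s|\le1,
$$

where the $e_\alpha$ are the cube roots of unity, regarded as vectors in the plane. The state $u_\beta$ has $s=e_\beta$, and its quadrupole moments are a permutation of $(2,-1,-1)$.

**Lemma 1.** *For $0<\Delta<8$, the mean-field energy $\mathsf e=\Delta\langle n\rangle-\frac12|\langle\mathbf S\rangle|^2$ has exactly six minimizers among single-site density matrices. They are $\sqrt{1-\nu}\,u_\alpha\pm\sqrt\nu\,t_\alpha$ with $\nu=(8-\Delta)/16$, and they have $|\langle\mathbf S\rangle|=m_0$.*

*Proof.* Take a pure state $\sqrt{1-\nu}\,u+\sqrt\nu\,t$, with $u$ in the doublet and $t$ in the triplet. Let $\hat h$ be the direction of its magnetization, and put $X=\hat h\cdot\mathbf S/2$, $b=\langle u|X|t\rangle$, and $l=\langle t|X|t\rangle$. Since $\|X\|=1$ and $\langle u|X|u\rangle=0$, we have $|b|^2\le1-|l|$. For $0<\nu<1/2$ this gives

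$$
\langle X\rangle\le2\sqrt{\nu(1-\nu)}\,(1-|l|/2)+\nu|l|\le2\sqrt{\nu(1-\nu)}.
$$

Equality requires $b=1$. Because $|b|^2\le\sum_\alpha\hat h_\alpha^2\langle u|p^\alpha|u\rangle$, the state then has the form given in the lemma.

Thus $\mathsf e\ge\Delta\nu-8\nu(1-\nu)$ for $\nu\le1/2$, while $\mathsf e\ge\Delta/2-2$ for $\nu\ge1/2$. Minimizing over $\nu$ settles the pure states. Mixtures are excluded because $\mathsf e$ is concave, and strictly so in $\langle\mathbf S\rangle$. ∎

For $\Delta>8$ the same bounds show that every doublet state is a minimizer. The MFA therefore leaves $s$ undetermined.

## III. The method

### A. Basic estimates

Divide the chain into *cells* of $R$ sites. Write $N_X=\sum_{i\in X}n_i$, and $N_k$ for this sum over cell $k$; define $N_X^\alpha$ likewise. Put $G=H-E_0$, where $E_0$ is the ground-state energy. Constants $C,c>0$ are independent of $R$ and $L$, and uniform for $\Delta$ in the compact set considered.

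For single-site operators $v_i,v_j'$ and real coefficients,

$$
\Big\|\sum_i\lambda_iv_i^\dagger\psi\Big\|^2\le\Big\|\sum_i\lambda_iv_i\psi\Big\|^2+\sum_i\lambda_i^2\|v_i^\dagger\psi\|^2, \tag{5}
$$

$$
\Big|\Big\langle\phi,\sum_{i\ne j}\lambda_{ij}v_iv_j'\psi\Big\rangle\Big|^2\le\sum_j\Big\|\sum_{i\ne j}\lambda_{ij}v_i^\dagger\phi\Big\|^2\;\sum_j\|v_j'\psi\|^2. \tag{6}
$$

The first follows by commuting the two sums, and the second is the Schwarz inequality.

Call a bounded $v_i$ *lowering* if it reduces $n_i$ by one. Then $\|v_i\psi\|^2\le C\langle n_i\rangle$, and the same bound holds for operators acting within the triplet. Suppose that each of $v,v'$ is of one of these two types or is the adjoint of a lowering operator. If $\lambda$ is supported in $X\times X$ and $\|\lambda\|_2^2=\sum\lambda_{ij}^2$, Eqs. (5) and (6) give

$$
\Big|\Big\langle\phi,\sum_{i\ne j}\lambda_{ij}v_iv_j'\psi\Big\rangle\Big|\le C\|\lambda\|_2\,\|(N_X+1)^{1/2}\phi\|\,\|(N_X+1)^{1/2}\psi\|. \tag{7}
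$$

When both factors raise $n$, we apply Eq. (6) to the adjoint. On two adjacent cells, $\|J\|_2\le1$.

**Lemma 2.** *For $\Delta>8$, every cell satisfies $N_k\le C(G+1)$.*

*Proof.* Let $X$ be an interval of cells, and let $X^+$ include its neighboring cells. Let $V_X$ be the exchange energy of the bonds touching $X$, and let $\lambda$ be $J$ restricted to these bonds. Placing the spins of $X$ in doublet states gives a trial state in which $N_X$ and $V_X$ have zero mean. Hence $G\ge\Delta N_X+V_X$.

With $P=1-(1-n_i)(1-n_j)$,

$$
\mathbf S_i\cdot\mathbf S_j=P\,\mathbf S_i\cdot\mathbf S_j\,P+4\sum_\alpha(c_i^\alpha c_j^\alpha+\text{H.c.}).
$$

The first term is at most $4(n_i+n_j)$, so it contributes at most $4N_{X^+}$ to $-V_X$. The row sums of $\lambda$ are at most 1. By Eqs. (5) and (6), the second term therefore contributes at most

$$
4\sum_\alpha\left[\langle N^\alpha_{X^+}\rangle\left(\langle N^\alpha_{X^+}\rangle+\|\lambda\|_2^2\right)\right]^{1/2}\le4\langle N_{X^+}\rangle+6\|\lambda\|_2^2.
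$$

Thus $G\ge\Delta N_X-8N_{X^+}-C|X^+|/R$. Apply this to the cells within distance $l$ of $k$, multiply by $(8/\Delta)^l$, and sum over $l\ge0$. The number operators telescope to $\Delta N_k$. ∎

For Hermitian operators with $\sum_lf_l^2=1$, the IMS formula reads

$$
\sum_lf_lGf_l=G-\tfrac12\sum_l[f_l,[f_l,G]]. \tag{8}
$$

We need two bounds on the double commutator.

First, let $f$ be a function of single-site Hermitian operators $\xi_i$, $i\in I$, which changes by at most $\gamma$ when one variable changes. Decomposing each term of $H$ in the eigenspaces of the $\xi_i$ gives

$$
\|[f,[f,G]]\|\le C\gamma^2|I|. \tag{9}
$$

Second, let $\Delta>8$ and let $f$ be a function of the numbers $N_k^\alpha$. Suppose it changes by at most $\gamma_k$ under the exchange terms within cell $k$ or between cells $k$ and $k+1$. Then

$$
\pm[f,[f,G]]\le C\sum_k\gamma_k^2\,(G+1). \tag{10}
$$

Indeed, these terms split into boundedly many sums $V$ of the form in Eq. (7), each shifting the $N_k^\alpha$ by fixed amounts. For each sum, $[f,[f,V]]=V(\delta f)^2$, where $\delta f$ is the resulting change of $f$. Equation (7) and Lemma 2 then apply.

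### B. From one block to the whole chain

The idea is that a long interval always contains an interval of half its length with almost the same average. Locating the shorter interval costs little energy.

**Lemma 3.** *Let $G\ge0$, and let $\xi_k$ be commuting Hermitian operators with $\|\xi_k\|\le4$. Suppose that*

$$
\pm[f,[f,G]]\le C_1\gamma^2|I|(G+1)
$$

*for every real function $f$ of $\{\xi_k\}_{k\in I}$ that changes by at most $\gamma$ when one variable changes. Let $\varphi$ be Lipschitz on $[-4,4]$. If $G\ge\varphi(\bar\xi_I)$ for all intervals with $\ell\le|I|\le2\ell$, then*

$$
G\ge\varphi(\bar\xi_I)-C\ell^{-1/5}\qquad\text{for all }|I|\ge\ell.
$$

*The constant $C$ depends only on $C_1$ and on bounds for $\varphi$ and its Lipschitz constant.*

*Proof.* Let $|I|=2h$ or $2h+1$, and suppose the inequality holds with error $\eta_h$ for intervals of length $h$. Put $b=\lceil h^{1/5}\rceil$. Slide an interval of length $h$ from one end of $I$ to the other in $b$ nearly equal steps, obtaining $I_0,\dots,I_b$.

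Consecutive averages differ by $O(1/b)$, and the mean of the first and last equals $\bar\xi_I+O(1/h)$. So for every joint eigenvalue, $\min_l|\bar\xi_{I_l}-\bar\xi_I|\le C_0/b$ with an absolute constant $C_0$. Define

$$
g_l=\max\{0,\;C_0+1-b|\bar\xi_{I_l}-\bar\xi_I|\},\qquad f_l=g_l\Big(\sum_{l'}g_{l'}^2\Big)^{-1/2}.
$$

Since $\sum g_l^2\ge1$, changing one variable changes $f_l$ by at most $Cb^{3/2}/h$. The error in Eq. (8) is therefore at most $\epsilon(G+1)$, with $\epsilon=Cb^4/h$. On the support of $f_l$, the two averages differ by $O(1/b)$. Consequently

$$
(1+\epsilon)G+\epsilon\ge\sum_lf_lGf_l\ge\varphi(\bar\xi_I)-\eta_h-C/b.
$$

As $\varphi$ is bounded, the inequality holds for $I$ with error $\eta_h+Ch^{-1/5}$. These increments form a geometric series under repeated halving. ∎

### C. Zero-point energy on a finite window

Let $R\to\infty$ along a sequence on which $\Delta$ converges to a limit above 8. Place site $i$ at $x=i/R$, so that cells become unit intervals. For $i\ne j$ we have $J_{ij}=R^{-1}\mathcal J((i-j)/R)$, where $\mathcal J$ equals $1/2$ on $[-1,1]$ and vanishes elsewhere.

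Fix a finite interval $Y$ of cells, and let $H_Y$ collect the terms of $H$ inside it. A *profile* is a measurable function with $|s(x)|\le1$; we put $p^\alpha(x)=\frac12[1+e_\alpha\cdot s(x)]$. A bounded sequence of vectors $\psi_R$ is *admissible with profile $s$* if it is supported in $N_Y\le M$ for some fixed $M$, and

$$
\Big\|\Big(\frac1R\sum_if(i/R)\,p_i^\alpha-\int fp^\alpha dx\Big)\psi_R\Big\|\to0 \tag{11}
$$

for all step functions $f$ on $Y$. The vectors may involve other degrees of freedom as well.

Let $K_\alpha$ be the operator on $L^2(Y)$ with kernel $\sqrt{p^\alpha(x)}\,\mathcal J(x-x')\sqrt{p^\alpha(x')}$. It is Hilbert–Schmidt, with $\|K_\alpha\|\le1$. Define

$$
W_Y(s)=\sum_\alpha\mathrm{Tr}\,w(K_\alpha),\qquad w(\mu)=\tfrac12\left(\sqrt{\Delta^2-8\Delta\mu}-\Delta+4\mu\right).
$$

Let $W_Y^0$ be its common value on the three constant profiles $e_\beta$. For an interval $A$ of cells, put $\rho_A=\prod_{i\in A}\rho_i$.

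**Lemma 4.** *There are $r\in(0,1)$, $\kappa>0$, and $C$, independent of $Y$, $A$, and $s$, with the following properties.*

*(i) Every normalized admissible sequence satisfies, for $A\subset Y$,*

$$
\liminf\langle H_Y\rangle\ge W_Y(s),\qquad \liminf\langle H_Y-\kappa(r-\rho_A)\rangle\ge W_Y(s).
$$

*(ii) For each $\beta$ and $\epsilon>0$ there is a normalized admissible sequence $\chi$ of states of $Y$, with profile $e_\beta$, such that*

$$
\limsup\langle H_Y\rangle\le W_Y^0+\epsilon,\qquad \limsup\langle N_k\rangle\le C.
$$

*In $\chi$ each $N_Y^\alpha$ is even, so that $\langle c_i^\alpha\rangle=\langle \mathbf S_i\rangle=0$.*

*Proof.* Pass to a subsequence realizing the limit in question. Give the admissible sequences with profile $s$ the scalar product $\lim\langle\phi_R,\psi_R\rangle$, taken along a free ultrafilter. Divide out null vectors and complete the space.

For real step functions $f$, put $a_\alpha(f)=R^{-1/2}\sum_if(i/R)c_i^\alpha$. These operators and their adjoints preserve admissibility. They are bounded at fixed $M$ by the Schwarz inequality and Eq. (5), and their commutators with the averages in Eq. (11) are $O(1/R)$ there.

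The $a_\alpha(f)$ commute with one another. The commutator $[c^\alpha,c^{\beta\dagger}]$ equals $\delta_{\alpha\beta}p^\alpha$ plus an operator within the triplet, whose contribution is $O(M/R)$. In the limit, therefore,

$$
[a_\alpha(f),a_\beta(f')^\dagger]=\delta_{\alpha\beta}\int ff'p^\alpha dx.
$$

Each admissible vector is annihilated by all sufficiently long products of the $a$'s. By induction on $N_Y$, the space is thus $\mathfrak F\otimes\mathfrak K$. Here $\mathfrak F$ is the Fock space of these modes and $\mathfrak K$ is the joint kernel of the $a$'s. The commutators of $N_k^\alpha$ with the $a$'s show that $N_k^\alpha=\hat N_k^\alpha+N_k'^\alpha$. The first term counts bosons, and the second acts on $\mathfrak K$ with nonnegative integer eigenvalues.

Exchange terms containing $T$ tend to zero. This follows from Eq. (6), because $\|\sum_iJ_{ij}T_i^\alpha\psi\|\le CM/R$. In the remaining terms, Eq. (7) lets us approximate $\mathcal J$ in $L^2(Y\times Y)$ by sums of products of step functions. Diagonalizing the $K_\alpha$, we find that $H_Y$ converges as a quadratic form to

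$$
\sum_\mu\left[(\Delta-4\mu)a_\mu^\dagger a_\mu-2\mu\,(a_\mu^2+a_\mu^{\dagger2})\right]+\Delta N_Y'.
$$

The sum runs over the eigenmodes of the three $K_\alpha$. Each oscillator has ground-state energy $w(\mu)$ and frequency at least $\omega_0=(\Delta^2-8\Delta)^{1/2}$. Let $\Omega$ be their joint ground state, and let $\Pi$ project on $\Omega\otimes\ker N_Y'$. Then

$$
H_Y\ge W_Y(s)+\omega_0(1-\Pi). \tag{12}
$$

For each $\alpha$, the wave function of $\Omega$ is the Gaussian $\exp(-\frac12 q\cdot\tau q)$, with $\tau=(1-8K_\alpha/\Delta)^{1/2}$. For $\alpha=1,2$, the operator $\rho_A$ changes $K_\alpha$ to a kernel $K_\alpha'$ with the opposite sign across the ends of $A$. Thus $\|K_\alpha-K_\alpha'\|_2\le C$, and hence $\|\tau-\tau'\|_2\le C$.

The overlap of the two Gaussians is $\prod[2\sqrt\lambda/(1+\lambda)]^{1/2}$, over the eigenvalues $\lambda$ of $\tau^{-1/2}\tau'\tau^{-1/2}$. These lie in a fixed compact subset of $(0,\infty)$ and satisfy $\sum(\lambda-1)^2\le C$. So $\langle\Omega,\rho_A\Omega\rangle\ge2r$ for a uniform $r>0$.

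For a unit vector with $\|(1-\Pi)\psi\|=t$, it follows that

$$
r-\langle\rho_A\rangle\le-r+2t+2t^2\le(2+1/r)\,t^2.
$$

Together with Eq. (12), this proves (i).

For (ii), approximate $\Omega$ in the form norm of $\hat N_Y$ by a polynomial in the $a_\alpha(f)^\dagger$, even for each $\alpha$, applied to the product state of the $u_\beta$. In $\Omega$, a mode has occupation at most $C\mu^2$. Hence $\langle\hat N_k\rangle\le C\sum_\alpha\mathrm{Tr}(1_kK_\alpha^2)\le C$, where $1_k$ projects on cell $k$. ∎

The zero-point energy selects the three cube edges. To quantify this, regard the $s_l$ as complex numbers and define

$$
F(s_1,s_2,s_3)=\frac3{16}\sum_{l<l'}(1-s_l\cdot s_{l'})+\frac3{32}\left(1-\mathrm{Re}\,s_1s_2s_3\right)\ge0,
$$

$$
\mathcal F_Y=\int_{Y^3}\mathcal J(x_1-x_2)\mathcal J(x_2-x_3)\mathcal J(x_3-x_1)\,F\big(s(x_1),s(x_2),s(x_3)\big),
$$

$$
d(B)=\min_\beta\int_B|s(x)-e_\beta|^2dx.
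$$

**Lemma 5.** *We have $W_Y(s)\ge W_Y^0+c\,\mathcal F_Y$. For any interval with $1\le|B|\le\ell$, we have $d(B)\le C_\ell\,\mathcal F_B$.*

*Proof.* The series $-w(\mu)=\sum_{m\ge2}w_m\mu^m$ has positive coefficients and radius $\Delta/8>1$. Moreover, $\sum_\alpha\mathrm{Tr}K_\alpha^m$ is the integral of $\sum_\alpha\prod_{l=1}^mp^\alpha(x_l)$ against a nonnegative weight.

We claim that $\sum_\alpha(p^\alpha)^m\le1+2\cdot4^{-m}$, the value at $s=e_\beta$. Let $P$ be the quadratic that agrees with $t^m$ at $t=1$ and is tangent to it at $t=1/4$. The interpolation remainder shows that $t^m\le P(t)$ on $[0,1]$, and the leading coefficient of $P$ is positive. The claim follows from $\sum p^\alpha=3/2$ and $\sum(p^\alpha)^2\le9/8$.

By Hölder's inequality, every order $m$ is therefore maximized by the constant profiles $e_\beta$. For $m=3$, direct expansion gives $\sum_\alpha\prod_lp^\alpha(x_l)=33/32-F$. This proves the first statement.

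Next, $F\ge c\big(\sum_{l<l'}|s_l-s_{l'}|^2+|1-s_1s_2s_3|^2\big)$. Consequently $F\ge c|s_2-e_\beta|^2$, where $e_\beta$ is the root nearest to $s_1$. Integration proves the second statement for $|B|=1$.

Cover a longer $B$ by unit intervals with overlaps of at least $1/2$. If their minimizing $\beta$ agree, add the bounds. Otherwise two overlapping intervals disagree, so $\mathcal F_B\ge c$, while $d(B)\le4\ell$. ∎

## IV. Results

### A. Local energy inequalities

Put $\varphi(t)=(t-2)^2(t+1)^2$.

**Proposition.** *Let $\Delta$ range over a compact subset of $(8,\infty)$. There is a $\kappa>0$ such that, for every $\eta>0$ and $\ell$, all sufficiently large $R$, and all $L$,*

$$
G\ge\kappa\,\varphi(\bar Q_I^\alpha)-\eta\qquad(R\le|I|\le2R), \tag{13}
$$

$$
G\ge\kappa\,(r-\rho_A)-\eta\qquad(A\text{ an interval of at most }2\ell\text{ cells}). \tag{14}
$$

*Proof.* Write either inequality as $G\ge O-\eta$, and suppose it fails along a sequence $R\to\infty$. Then there are states $\psi$ with $\langle G-O\rangle<-\eta$. Number the cells so that $I$ or $A$ begins in cell 0. Pass to a subsequence on which $\Delta$ and the rescaled endpoints of $I$, $A$, and the chain converge. The ends of the chain may go to infinity.

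*Step 1: making the states admissible.* The operator $\mathcal N=\sum_k2^{-|k|}N_k$ commutes with $O$ and satisfies $\mathcal N\le C(G+1)$. Apply Eq. (8) with functions $f_1(\mathcal N)$ and $f_2(\mathcal N)$ of slope $O(1/M)$, supported in $\mathcal N\le2M$ and $\mathcal N\ge M$ respectively.

By Eq. (10), the error is $O(M^{-2})$. For large fixed $M$, we also have $f_2(G-O)f_2\ge0$. We may therefore assume that $\mathcal N\le2M$ on $\psi$ and $\langle G-O\rangle\le-\eta/2$.

Now fix an integer $b$, and divide the region $|x|\le b$ into $O(b^2)$ blocks of about $R/b$ sites. Measure each block average $Z$ of each $p^\alpha$ in turn, using the Kraus operators

$$
(2\pi\sigma^2)^{-1/4}\exp[-(Z-\zeta)^2/4\sigma^2],\qquad\sigma=b^{-2}.
$$

These commute with all $n_i$. Averaged over the outcome $\zeta$, one measurement conjugates an observable $X$ by $e^{itZ}$ with a centered Gaussian $t$. It thus changes $X$ by at most $\|[Z,[Z,X]]\|/8\sigma^2$. At fixed $b$ this tends to zero for $G$, by Eq. (9), and also for $O$ and for polynomials in the block averages.

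After all measurements, the mean of each $\langle(Z-\zeta)^2\rangle$ is consequently $\sigma^2+o(1)$. Some set of outcomes then satisfies

$$
\langle G-O\rangle+b\sum_Z\langle(Z-\zeta)^2\rangle\le-\eta/2+O(1/b)+o(1).
$$

Let $b\to\infty$ slowly, and take a weak limit of the local means of $p^\alpha$ along a subsequence. Since $G-O$ is bounded below, the variances tend to zero. We obtain states that are admissible on every finite window, with one profile $s$, and satisfy

$$
\langle G-O\rangle\le-\eta/3. \tag{15}
$$

Lemma 2 gives $\langle N_k\rangle\le C$ uniformly in $k$.

*Step 2: the profile far away.* For a finite window $Y$, take as a trial state the product of $\chi$ from Lemma 4 with a ground state of the complement. This shows that $G\ge H_Y-\langle H_Y\rangle_\chi+V_\partial$, where $V_\partial$ contains the bonds crossing the ends of $Y$. Equation (7) gives $|\langle V_\partial\rangle|\le C$.

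By Lemmas 4 and 5, $\mathcal F_Y\le C$ independently of $Y$. Hence $d(B)\to0$ when an interval $B$ of fixed length moves to infinity.

Fix a large integer $m$. Choose distant intervals $B_-$ and $B_+$ of $m+2$ cells on the two sides of the origin. On them the profile is as close as we wish to constants $e_\beta$ and $e_{\beta'}$, which may differ. Call the middle $m$ cells of each a *ramp*, and the region between the ramps the *core*. The core contains $I$ or $A$. If the limiting chain has a finite end, omit that ramp, extend the core to the end, and take $\beta=\beta'$.

*Step 3: exchange with an auxiliary chain.* Let $Y$ be the union of the core and $B_\pm$. Prepare an independent chain on $Y$ in the state $\chi$ with profile $e_\beta$, and put $u=u_\beta$. We act on $\psi\otimes\chi$ with a product of unitaries $U_i$, each on the two copies of one site.

- In the core, $U_i(v\otimes v')=(-1)^nv'\otimes v$. This exchanges the two chains, up to a sign.
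- In a ramp, $U_i$ rotates each of the three planes spanned by $t_\alpha\otimes u$ and $u\otimes t_\alpha$ through an angle $\theta_i$, and fixes their orthogonal complement. The angle increases linearly from 0 at the outer end to $\pi/2$ at the core, where $t_\alpha\otimes u\mapsto u\otimes t_\alpha$.
- Elsewhere, $U_i=1$.

To accommodate $\beta'\ne\beta$, let $\Gamma$ be the cyclic rotation with $\Gamma u_{\beta'}=u_\beta$. From the right ramp onward, replace $U_i$ by $(1\otimes\Gamma^{-1})U_i(\Gamma\otimes1)$. Beyond $Y$ this means applying $\Gamma$ to the original chain. The same replacement would leave $U_i$ unchanged in the core, so it creates no seam.

The Appendix shows that the total energy of the two chains changes by at most

$$
C/m+C_m\,[d(B_-)+d(B_+)]^{1/4}+o(1). \tag{16}
$$

Afterwards the original chain still has energy at least $E_0$. The auxiliary chain is admissible, with profile $s$ in the core and constant profiles on the two sides. This is because $U_i$ is the identity on pairs of doublet states in the ramps, apart from $\Gamma$, and only boundedly many sites are excited. The auxiliary chain also carries the original expectation value of $\rho_A$.

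For Eq. (14), Lemmas 4 and 5 now bound its energy below by $W_Y^0+\langle O\rangle_\psi-o(1)$. The same is true for Eq. (13) if $\kappa$ is small. Indeed, $\bar Q_I^\alpha$ converges in mean square to the average of $2e_\alpha\cdot s$ over $I$. Since $2e_\alpha\cdot e_\beta\in\{2,-1\}$,

$$
\lim\langle\varphi(\bar Q_I^\alpha)\rangle\le C\,d(I)\le C\mathcal F_I.
$$

The auxiliary chain started with energy at most $W_Y^0+\epsilon+o(1)$. Therefore $\langle G-O\rangle_\psi$ is at least $-\epsilon$ minus the error (16). Choose first $m$ large, then $B_\pm$ far away, and then $\epsilon$ small. This contradicts Eq. (15). ∎

### B. Quadrupolar order and the magnetic gap

Apply Lemma 3 to $\xi_i=Q_i^\alpha$ with $\ell=R$, using Eqs. (9) and (13). For every $|I|\ge R$,

$$
G\ge\kappa\,\varphi(\bar Q_I^\alpha)-\eta-CR^{-1/5}.
$$

The ground-state expectation of this inequality gives the first bound in Eq. (2).

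For the gap, let $\xi_k$ be the product of $\rho_i$ over all sites in cells up to $k$. This definition makes sense for every $k\in\mathbb Z$. To the left of the chain $\xi_k=1$, and to its right $\xi_k$ is the total rotation $\rho_{\rm tot}$.

Exchange between cells $k$ and $k+1$ can change only $\xi_k$, and exchange within a cell changes none of these variables. Equation (10) thus supplies the hypothesis of Lemma 3. Each product $\xi_k\xi_{k'}$ is either 1 or some $\rho_A$. Averaging Eq. (14) over pairs gives

$$
G\ge\kappa(r-\bar\xi_I^{\,2})-\eta
$$

for intervals $I$ of between $\ell$ and $2\ell$ cells.

Choose $\ell$ so that the error in Lemma 3 is at most $\kappa r/4$, put $\eta=\kappa r/4$, and then take $R$ large. We obtain $G\ge\kappa(r/2-\bar\xi_I^{\,2})$ for all longer intervals.

In the sector $\rho_{\rm tot}=-1$, let $I$ grow symmetrically about the chain, far beyond both ends. Then $\bar\xi_I\to0$ in norm, so $G\ge g=\kappa r/2$ in this sector. The other two axes follow by symmetry.

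A ground state $\Psi$ is therefore even under all three rotations, and $\bar S_I^\alpha\Psi$ is odd under two of them. The usual double-commutator argument [10] and Eq. (9) give

$$
g\,\langle(\bar S_I^\alpha)^2\rangle\le\tfrac12\langle[\bar S_I^\alpha,[G,\bar S_I^\alpha]]\rangle\le C/|I|.
$$

This completes part (a). ∎

To pass to the infinite chain, average over translations and let $L\to\infty$. The limit is a ground state obeying Eq. (2). Its ergodic components are ground states [11], and almost all of them have zero magnetization. In some of these, the moments $q^\alpha=\langle Q^\alpha_i\rangle$ are within $O(\sqrt\varepsilon)$ of a permutation of $(2,-1,-1)$.

Average such a state with its image under a quarter turn about the distinguished axis. This gives three translation-invariant ground states with

$$
\langle\mathbf S_i\rangle=0,\qquad q^x>q^y=q^z,
$$

and permutations. This is the pattern of order reported in Ref. [1].

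### C. Magnetic order

Let $0<\Delta<8$, $\xi_i=S_i^x+S_i^y+S_i^z$, and $\varphi_0(t)=(t^2-m_0^2)^2$. We claim that for each $\varepsilon>0$ there are $\kappa>0$ and $R_0$ such that

$$
G/R\ge\kappa\,[\varphi_0(\bar\xi_I)-\varepsilon] \tag{17}
$$

whenever $R\ge R_0$, $R\le|I|\le2R$, and $I$ is at least $R_0$ cells from the ends.

Otherwise there is a sequence of states with $\langle G\rangle/R\to0$ and $\langle\varphi_0(\bar\xi_I)\rangle>\varepsilon$, along which $R$ and the distance to the ends in cells diverge. Perform the measurements of Step 1, now for a basis of all single-site observables. By Markov's inequality, we can select outcomes with vanishing variances, $\langle G\rangle/R\to0$, and $\langle\varphi_0\rangle\ge\varepsilon/2$.

A subsequence then has a limiting profile of single-site density matrices. Denote its magnetization by $\mathbf m(x)$ and its mean-field energy by $\mathsf e(x)$. Replace the spins in an interval $X$ by copies of a minimizer from Lemma 1. Since $\int\mathcal J=1$, the energy divided by $R$ decreases, in the limit, by at least

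$$
\int_X[\mathsf e(x)-\mathsf e_{\min}]+\frac14\iint_{X\times X}\mathcal J(x-x')|\mathbf m(x)-\mathbf m(x')|^2-b_X. \tag{18}
$$

Here $b_X\le C$ is the gradient term across the ends of $X$ after the replacement.

The decrease cannot be positive, so the two integrals are finite on the whole line. By Lemma 1, on distant unit intervals $\mathbf m$ is then close in $L^2$ to one of the six minimizing values. Choose the replacement to match the left end of $X$. Rotate the spins to the right of $X$ by a cubic symmetry so that they match too. This makes $b_X$ arbitrarily small.

Both integrals therefore vanish, and the profile is a constant minimizer. Hence $\langle\varphi_0\rangle\to0$, a contradiction. Applying Lemma 3 to Eq. (17), with $G/R$ in place of $G$, proves part (b). ∎

By cubic symmetry the same bound holds with arbitrary signs in $S^x\pm S^y\pm S^z$. The magnetization therefore lies close to a cube edge.

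### D. The nearest-neighbor chain at large $D$

This subsection uses standard bosonization and is not rigorous. For $R=1$, Refs. [1,2] reduce Eq. (1) to a spin-1/2 XY chain with coupling $\tilde J_1$ and three corrections:

- an Ising coupling, with $\tilde J_2/\tilde J_1=1/(4D)+5/(48D^2)+O(D^{-3})$;
- a second-neighbor XY coupling, with $\tilde J_3/\tilde J_1=1/(9D^2)+O(D^{-3})$;
- a three-spin term of relative order $D^{-2}$, proportional to $\sigma_i^+\sigma_{i+1}^+\sigma_{i+2}^++\text{H.c.}$ when the quantization axis is normal to the XY plane.

Without the last term, the chain is a Luttinger liquid whose quadrupolar correlations decay as $|i-j|^{-\eta_q}$. The Ising coupling gives $\eta_q=\frac12-\frac1\pi\arcsin(\tilde J_2/\tilde J_1)$ [12].

To first order in $\tilde J_3$, the free-fermion state with Fermi momentum $k_F$ and twist $\theta$ per bond has energy per site, in units of $2\tilde J_1$,

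$$
-\frac2\pi\sin k_F\cos\theta-\frac{2\tilde J_3}{\tilde J_1}\cos2\theta\left[\Big(1-\frac{2k_F}\pi\Big)\frac{\sin2k_F}{2\pi}+\frac{2\sin^2k_F}{\pi^2}\right].
$$

The ratio of its second derivatives in $k_F$ and $\theta$, at $k_F=\pi/2$ and $\theta=0$, equals $4\eta_q^2$ [12]. This shifts $\eta_q$ by $-2\tilde J_3/\pi\tilde J_1$. Altogether,

$$
\eta_q=\frac12-\frac1{4\pi D}-\frac{47}{144\pi D^2}+O(D^{-3}). \tag{19}
$$

The three-spin term has scaling dimension $9\eta_q/2$ and is irrelevant for $\eta_q>4/9$ [13]. The nearest-neighbor chain should thus be critical at large $D$. Its quadrupolar phase should end in a Kosterlitz–Thouless transition at a finite $D_q$, which is one of the two alternatives left open in Ref. [1].

Equation (19) gives $D_q\approx2.3$. This estimate is rough, since omitting the $D^{-2}$ term gives 1.4. A linear extrapolation of the numerical data in Ref. [1] gave about 2.1.

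## V. Conclusions

Bilinear ferromagnetic exchange and a cubic crystal field suffice to produce a purely quadrupolar ground state in one dimension. The order is nearly saturated and coexists with a gap to magnetic excitations. As $R$ grows, it covers every compact part of the region $D/z>4/3$, and the boundary with the magnetic phase is confined to $D/z=4/3+o(1)$. The MFA thus locates the magnetic boundary correctly at large coordination number, but it misses the order on the nonmagnetic side.

The proof gives no explicit value of $R_0$. It does not treat $R=1$, the limit $D\to\infty$ at fixed $R$, or higher dimensions. It also leaves open the Ising character of the transition reported in Ref. [1].

## Appendix: Energy cost of the exchange

We prove the estimate (16). Superscripts $(1)$ and $(2)$ label the original and auxiliary chains. In this Appendix, $n_i$ and $N_X$ count the excitations of both. Equations (5)–(7) remain valid.

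Each $U_i$ conserves $n_i$, so the crystal-field energy is unchanged. Bonds lying wholly to the left or right of the ramps and core keep their energy, by cubic symmetry.

Inside $Y$, terms containing $T$ are $o(1)$ both before and after the operation, as in Lemma 4. It remains to follow the products of $y_i=c_i^\alpha+c_i^{\alpha\dagger}$. In the core, $y^{(1)}\mapsto-y^{(2)}$ and $y^{(2)}\mapsto y^{(1)}$, which preserves the sum of the bond energies.

All remaining bonds lie within $B_-$ or $B_+$. Rotating $\psi$ by $\Gamma$ reduces the second case to the first. So let $B=B_-$, and extend $\theta_i$ by 0 and $\pi/2$ to its two end cells. On $B$,

$$
U_i^\dagger c_i^{(1)}U_i=\cos\theta_i\,c_i^{(1)}-\sin\theta_i\,c_i^{(2)}+E_i^{(1)},
$$

$$
U_i^\dagger c_i^{(2)}U_i=\sin\theta_i\,c_i^{(1)}+\cos\theta_i\,c_i^{(2)}+E_i^{(2)}.
$$

Each remainder $E_i$ is lowering. Applying $\langle u\otimes u|$ to these equations shows that $E_i=\pi_iE_i$, where $\pi_i=1-|u\otimes u\rangle\langle u\otimes u|$.

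Without the remainders, $y_i^{(1)}y_j^{(1)}+y_i^{(2)}y_j^{(2)}$ is multiplied by $\cos(\theta_i-\theta_j)$ and acquires terms containing one factor from each chain. The latter have zero mean, because the chains are independent and $\langle y^{(2)}\rangle=0$. On a bond, $1-\cos(\theta_i-\theta_j)\le C/m^2$. Apply Eq. (7) to each pair of adjacent cells and use $\langle N_k\rangle\le C$. The total change is at most $C/m+o(1)$.

For the remainders, write $\Phi=\psi\otimes\chi$ and $\bar\pi=R^{-1}\sum_{i\in B}\pi_i$. For $i\ne i'$,

$$
\langle E_i\Phi,E_{i'}\Phi\rangle=\langle\pi_{i'}E_i\Phi,\pi_iE_{i'}\Phi\rangle,\qquad \|\pi_{i'}E_i\Phi\|^2\le C\langle n_i\pi_{i'}\rangle.
$$

Also $\|E_i^\dagger\Phi\|^2\le C\langle\pi_i\rangle$. Together with Eq. (5), these relations give, for $E^\#=E$ or $E^\dagger$,

$$
\Big\|\sum_{i\in B}J_{ij}E_i^\#\Phi\Big\|^2\le\frac CR\langle(N_B+1)\bar\pi\rangle+\frac C{R^2}\langle N_B\rangle. \tag{A1}
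$$

Now $\pi_i\le(1-p_i^{\beta(1)})+(1-p_i^{\beta(2)})$, and all these operators commute with $N_B$. Admissibility therefore implies

$$
\limsup\langle(N_B+1)\bar\pi\rangle\le C_m\int_B(1-e_\beta\cdot s)\,dx\le C_m\,d(B)^{1/2}.
$$

Every term containing a remainder is, up to taking its adjoint, of the form $\sum J_{ij}E_i^\#v_j$ with $v_j$ lowering. By Eqs. (6) and (A1), its expectation is at most $C_m\,d(B)^{1/4}+o(1)$ in absolute value. This proves Eq. (16). ∎
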